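\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}

\title[Even sets of four nodes: a short proof]{Even sets of four nodes on rational surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calabri, Ciliberto and Mendes Lopes that four disjoint $(-2)$-curves on a smooth rational surface, whose sum is divisible by $2$ in the Picard group, lie in pairs in two fibres of a ruling. The proof rests on the Riemann--Roch and index theorems, and is valid in every characteristic.
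\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over an algebraically closed field. Disjoint nodal curves $N_1,\ldots,N_\nu$ on $X$ form an \emph{even set} when $N_1+\cdots+N_\nu\equiv 2L$ for a divisor $L$. Then $K_XL=0$ and $L^2=-\nu/2$, so adjunction makes $\nu$ a multiple of $4$.

In characteristic $\ne2$, Dolgachev, Mendes Lopes and Pardini showed that for $\nu\ge 8$ the curves are distributed in pairs among $\nu/2$ fibres of a ruling of $X$ (\cite{dmp}, Theorem 3.2). The model for this is their \emph{standard example}, obtained from a Hirzebruch surface $\F_e$ by blowing up points in distinct fibres, and then the singular point of each resulting reducible fibre. Their ruling comes from the Albanese pencil of a cover branched on the nodal curves. For $\nu=4$ this cover is regular, and a different argument is needed.

The case $\nu=4$ was settled, again in characteristic $\neq 2$, by Calabri, Ciliberto and Mendes Lopes (\cite{ccm}, Theorem 1.1). The purpose of this note is to give a short proof of their result, with no assumption on the characteristic:

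\begin{thm}\label{TM}
Let $N_1,\ldots,N_4$ be an even set of disjoint nodal curves on a smooth rational surface $X$. Then there is a fibration $g\colon X\to\pp^1$, with smooth rational general fibre, such that, after renumbering the $N_i$,
\[
N_1+2\Gamma_1+N_2\qquad\text{and}\qquad N_3+2\Gamma_2+N_4
\]
are two distinct fibres of $g$, where $\Gamma_1,\Gamma_2$ are curves with $\Gamma_j^2=K_X\Gamma_j=-1$.
\end{thm}

As in \cite{ccm}, this has the following consequence:

\begin{cor}
The surface $X$ has a birational morphism onto a standard example $Y$ with $K_Y^2=4$, which is an isomorphism near the $N_i$.
\end{cor}

\begin{proof}
Contract $(-1)$-curves disjoint from the $N_i$ until none is left, and apply the theorem to the resulting surface $Y$. Any singular fibre contains a $(-1)$-curve $E$, and $E$ meets some $N_i$. So the fibre is one of the two fibres $N_k+2\Gamma_j+N_l$, and $EN_k+EN_l=2EL\ge2$. Hence $(N_k+2E+N_l)^2\ge0$. By Zariski's lemma $N_k+2E+N_l$ is proportional to the fibre, and intersecting with $K_Y$ shows that they are equal. Contracting $E$ and then $N_k$ in both fibres gives a surface $\F_e$.
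\end{proof}

The proof in \cite{ccm} uses the classification in \cite{dmp} to reduce to $K_X^2<4$, and the double cover to produce a nef divisor $D$ orthogonal to the $N_i$. It then treats the case $D\equiv -K_X$ by studying the anticanonical pencil, and the remaining case by analysing the fixed and moving parts of the successive adjoint systems of $D$.

Two changes make all of this unnecessary. First, we start from a divisor which is not proportional to $K_X$, and add $K_X$ until nefness fails. The anticanonical case then never arises. Second, at that point we consider a curve $C$ of least degree in a suitable set, and apply Riemann--Roch to $C-N_i$ and to $K_X+C+L$. This produces a $(-1)$-curve which is either disjoint from the $N_i$ or the double component of one of the required fibres.

The use of adjoint divisors together with the index theorem, the contraction of $(-1)$-curves disjoint from the $N_i$, and the construction of the second fibre in Lemma \ref{fibre} are taken from \cite{ccm}. The discriminant argument in Lemma \ref{last} appears in Keum \cite{keum}, \S3. Proposition \ref{key} is also a consequence of Mori's cone theorem \cite{mori}, and our last step parallels the way Bayle and Beauville \cite{bb} use that theorem to find an invariant pencil on a rational surface with an involution. No result of these papers is assumed here; in particular we use neither the cone theorem nor the double cover.

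The textbook facts we need are recalled in section \ref{rat}. The $(-1)$-curve is found in section \ref{adj}, and Theorem \ref{TM} is deduced in section \ref{end}.

\subsection*{Notation and conventions}
Surfaces are smooth and projective, over an algebraically closed field of any characteristic. We write $K$ for $K_X$, $\rho$ for the Picard number of $X$, $\equiv$ for linear equivalence and $AB$ for the intersection number. A \emph{curve} is a non-zero effective divisor, and an \emph{irreducible curve} is a prime divisor. A \emph{$(-1)$-curve}, resp.\ a \emph{nodal curve}, is a smooth irreducible rational curve of self-intersection $-1$, resp.\ $-2$.

\section{Some facts on rational surfaces}\label{rat}

Let $X$ be a rational surface. We recall the following (see \cite{badescu}, or \cite{hartshorne}, Chapter V). One has $h^1(\OO_X)=h^2(\OO_X)=0$, the divisor $K$ is not nef, and $\Pic(X)$ is a unimodular lattice of rank $\rho=10-K^2$. A nef divisor has non-negative square. By adjunction, an irreducible curve $C$ satisfies $C^2+KC\ge-2$, and it is a $(-1)$-curve if $C^2<0$ and $KC<0$. The index theorem says that if $A^2>0$, $AD=0$ and $D\not\equiv0$, then $D^2<0$.

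Riemann--Roch and Serre duality will be used in the following form.

\begin{lem}\label{RR}
Let $A$ be a divisor on $X$.
\begin{enumerate}[(i)]
\item If $A^2-KA>-2$, then $|A|\ne\emptyset$ or $|K-A|\ne\emptyset$.
\item If $A^2+KA>-2$, then $|K+A|\ne\emptyset$ or $|-A|\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
One has $h^0(A)+h^0(K-A)\ge1+\frac12(A^2-KA)$. This gives (i), and (ii) is (i) for $-A$.
\end{proof}

\section{Even sets of nodes and adjoint divisors}\label{adj}

From now on $X$ and $N_1,\ldots,N_4$ are as in Theorem \ref{TM}, and $2L\equiv N_1+\cdots+N_4$. Thus $KN_i=KL=0$ and $L^2=-2$. For a divisor $A$ we set
\[
A^*:=2A+\sum_{i=1}^4(AN_i)N_i .
\]
This is twice the projection of $A$ onto the subspace $V\subset\Pic(X)\otimes\Q$ orthogonal to the $N_i$. Note that $K\in V$.

\begin{lem}\label{last}
There is a nef divisor $D\not\equiv0$ in $V$ such that $K+D$ is not nef.
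\end{lem}

\begin{proof}
First, $V\ne\Q K$. Otherwise $\rho=5$ and $K^2=5$, so $K,N_1,\ldots,N_4$ would generate a sublattice of finite index and discriminant $5\cdot2^4$ in the unimodular lattice $\Pic(X)$. This is impossible, since $5\cdot 2^4$ is not a square.

Ample classes span $\Pic(X)\otimes\Q$, so there is an ample $H$ with $H^*\notin\Q K$. The divisor $H^*$ is nef, being zero on the $N_i$ and positive on every other irreducible curve. As $K$ is not nef, there is a largest integer $m\ge0$ for which $H^*+mK$ is nef. Take $D=H^*+mK$.
\end{proof}

\begin{prop}\label{key}
For $D$ as in Lemma \ref{last}, there is a $(-1)$-curve $E$ with $DE=0$.
\end{prop}

\begin{proof}
An irreducible curve $C$ with $(K+D)C<0$ satisfies $KC<-DC\le0$. If $C^2<0$, it is therefore a $(-1)$-curve with $DC=0$, and we are done. So we assume that every such curve has $C^2\ge0$, hence is nef, and we look for a contradiction.

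At least one such curve exists, so $|K+D|=\emptyset$. Also $|-D|=\emptyset$, as $D$ is nef and $D\not\equiv0$. By Lemma \ref{RR}, (ii),
\begin{equation}\label{neg}
(K+D)D<0 .
\end{equation}
Since $D^2\ge0$, it follows that $D(K-D)<0$. Hence $|K-D|=\emptyset$, and $|D|\ne\emptyset$ by Lemma \ref{RR}, (i).

Fix an ample divisor $H$, and choose $C$ with $HC$ minimal among the curves such that
\begin{equation}\label{set}
(K+D)C<0\qquad\text{and}\qquad DC\le D^2 .
\end{equation}
There are such curves, for instance the members of $|D|$. Since $D$ is nef, some irreducible component of $C$ again satisfies \eqref{set}, so $C$ is irreducible. Thus $C$ is nef and $KC<0$.

\emph{We claim that $CN_i>0$ for every $i$.} If $CN_i=0$, the divisor $A:=C-N_i$ satisfies
\[
A^2-KA=C^2-KC-2>-2,\qquad C(K-A)=KC-C^2<0 .
\]
So $|K-A|=\emptyset$, and $|A|\ne\emptyset$ by Lemma \ref{RR}, (i). As $KN_i=DN_i=0$, a member of $|A|$ satisfies \eqref{set}, and in particular is non-zero. Since $HA<HC$, this contradicts the choice of $C$ and proves the claim.

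Therefore $2CL=\sum CN_i\ge4$, and
\[
(C+L)^2+K(C+L)=(C^2+KC)+2CL-2\ge0 .
\]
Moreover $|-C-L|=\emptyset$, because $H(C+L)>0$. By Lemma \ref{RR}, (ii), we get $|K+C+L|\ne\emptyset$. But $D$ is nef, whereas \eqref{neg} and \eqref{set} give
\[
D(K+C+L)=DK+DC\le DK+D^2<0 ,
\]
a contradiction.
\end{proof}

\section{The proof of Theorem \ref{TM}}\label{end}

The next lemma is Lemma 4.1 of \cite{ccm}; we include a proof.

\begin{lem}\label{fibre}
Theorem \ref{TM} holds if there is a $(-1)$-curve $E$ with $EN_1=EN_2=1$ and $EN_3=EN_4=0$.
\end{lem}

\begin{proof}
Contract $E$, and then the image of $N_1$, which is a $(-1)$-curve. On the resulting rational surface $S$, the image of $N_2$ is a smooth rational curve $R$ with $R^2=0$, whose total transform on $X$ is $F:=N_1+2E+N_2$. Since $h^1(\OO_S)=0$, the sequence
\[
0\to\OO_S\to\OO_S(R)\to\OO_R\to0
\]
shows that $|R|$ is a pencil without base points. One of its members is smooth, irreducible and rational, hence so is the general one. Thus $|F|$ defines a fibration $g\colon X\to\pp^1$ with smooth rational general fibre, and we take $\Gamma_1=E$.

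Set $A:=E+L-N_3-N_4$, so that $2A\equiv F-N_3-N_4$. From $F^2=FN_3=FN_4=0$ and $KF=-2$ we get $A^2=KA=-1$ and $F(K-A)=-2$. As $F$ is nef, $|K-A|=\emptyset$, and Lemma \ref{RR}, (i), gives a curve $\Gamma_2\in|A|$. Then $N_3+2\Gamma_2+N_4\in|F|$ is a fibre of $g$, different from $F$ because it contains $N_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
We use induction on $\rho$. Let $D$ and $E$ be given by Lemma \ref{last} and Proposition \ref{key}. Since $DE^*=2DE=0$, $D^2\ge0$ and $D\not\equiv0$, the index theorem yields
\[
0\ge(E^*)^2=-4+2\sum_{i=1}^4(EN_i)^2 .
\]
The integers $EN_i$ are non-negative, and their sum $2EL$ is even. So either two of them equal $1$ and the other two vanish, or all of them vanish. In the first case Lemma \ref{fibre} applies, after renumbering.

In the second case let $\sigma\colon X\to X'$ be the contraction of $E$. The curves $N_i':=\sigma(N_i)$ are disjoint and nodal, with sum $\equiv2\sigma_*L$, and $\sigma^*N_i'=N_i$. By induction the theorem holds on $X'$, with a fibration $g'$ and curves $\Gamma'_1,\Gamma'_2$. Since pulling back preserves the self-intersection and the canonical degree of a divisor, $g=g'\circ\sigma$ and $\Gamma_j=\sigma^*\Gamma'_j$ have the required properties.
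\end{proof}

\end{document}
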